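\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\spex}{\mathrm{spex}}

\begin{document}

\title{Spectral consistency of matching-good families:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among the $\cH$-free graphs on $n$ vertices, let $\EX(n,\cH)$ collect those with the most edges and $\SPEX(n,\cH)$ those with the largest spectral radius. The family $\cH$ is spectral-consistent if the second set lies in the first for all large $n$. Fang, Goryainov, Krotov, Lin, and Zhai proved that a finite family has this property whenever its decomposition family is matching-good. Their proof rests on Zhang's structure theorem for spectral extremal graphs.

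We give a short proof whose only input from extremal graph theory is Nikiforov's spectral stability theorem. The structure theorem is replaced by one inequality, summed over the atypical vertices. The proof yields slightly more. If $p+1$ is the least chromatic number in $\cH$ and $c<2(p-1)/p$ is fixed, then for large $n$ every $\cH$-free graph whose spectral radius is within $c/n$ of the maximum belongs to $\EX(n,\cH)$.
\end{abstract}

\begin{flushleft}
\textbf{Keywords:} spectral-consistent; decomposition family; matching-good; spectral stability
\end{flushleft}
\textbf{AMS Classification:} 05C35; 05C50

\section{Introduction}

Let $\cH$ be a finite family of finite graphs. A graph is \emph{$\cH$-free} if none of its subgraphs is isomorphic to a member of $\cH$. We write $\ex(n,\cH)$ for the largest size of an $\cH$-free graph of order $n$, and $\EX(n,\cH)$ for the set of graphs attaining it.

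The spectral radius $\rho(G)$ of a graph $G$ is the largest eigenvalue of its adjacency matrix $A(G)$. Maximizing $\rho(G)$ instead of the size defines $\spex(n,\cH)$ and $\SPEX(n,\cH)$. The family $\cH$ is \emph{spectral-consistent} when $\SPEX(n,\cH)\subseteq\EX(n,\cH)$ for all large $n$. Liu and Ning \cite{LN} asked which graphs have this property.

Cioab\u{a}, Desai, and Tait \cite{CDT} conjectured that it holds for $H$ if the graphs in $\EX(n,H)$ consist of the $p$-partite Tur\'an graph $T_p(n)$ and boundedly many further edges. Wang, Kang, and Xue \cite{WKX} proved this. Fang, Tait, and Zhai \cite{FTZ} and Byrne \cite{Byrne} then allowed a small linear number of further edges. Fang, Goryainov, Krotov, Lin, and Zhai \cite{FGKLZ} found a sufficient condition that lets the extremal graphs have dominating vertices. Their theorem covers generalized color-critical graphs and many odd-balloonings and edge blow-ups. Our aim is to prove it more simply.

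\subsection{Definitions and notations}

The order and size of $G$ are $|G|$ and $e(G)$. A vertex $v$ has neighborhood $N(v)$ and degree $d(v)$. For $X\subseteq V(G)$, the induced subgraph $G[X]$ has $e(X)$ edges. The symbols $\cup$ and $\nabla$ between graphs stand for disjoint union and join. The graph $E_t$ has $t$ vertices and no edges, and $M_t$ is the matching with $t$ edges. Put $p=p(\cH)=\min_{H\in\cH}\chi(H)-1$ and $[p]=\{1,\dots,p\}$.

\begin{definition}[\cite{Sim}]
For $p\geq2$, the \textbf{decomposition family} $\cM(\cH)$ is the set of minimal graphs $M$ such that $(M\cup E_s)\nabla T_{p-1}((p-1)s)$ contains a member of $\cH$ for some $s$.
\end{definition}

A \emph{covering} of $M$ is a vertex set meeting every edge of $M$. Let $\beta$ be the least size of a covering of a member of $\cM(\cH)$. Let $\gamma$ be the least size of an independent covering of a bipartite member; such members exist, as one sees from two color classes of a $(p+1)$-chromatic graph in $\cH$. If $\beta<\gamma$, let $\cB(\cH)$ consist of the graphs $M[S]$, where $M\in\cM(\cH)$ and $S$ is a covering of $M$ with $|S|<\gamma$. If $\beta=\gamma$, its only member is $K_\gamma$. Throughout the paper,
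\[
k=\gamma-1,\qquad \kappa=\frac{p}{p-1},\qquad K^\star=E_k\nabla T_p(n-k).
\]

\subsection{Main results}

\begin{definition}[\cite{FGKLZ}]\label{def-good}
For a finite family $\cH$, call $\cM(\cH)$ \textbf{matching-good} when both of the following hold.

{\rm (i)} $p\geq2$, and some member of $\cM(\cH)$ is a matching.

{\rm (ii)} There is a constant $C$ such that, for all large $n$, some $G^\star\in\EX(n,\cH)$ has the form $H_1\nabla H_2$, with $H_1\in\EX(k,\cB(\cH))$ and with $H_2$ obtained from $T_p(n-k)$ by adding and deleting at most $C$ edges.
\end{definition}

\begin{thm}[\cite{FGKLZ}]\label{thm-old}
Every finite graph family with a matching-good decomposition family is spectral-consistent.
\end{thm}

We prove the following statement, in which $c=0$ gives Theorem \ref{thm-old}.

\begin{thm}\label{thm-main}
Suppose that $\cH$ is finite and $\cM(\cH)$ is matching-good, and fix $0\leq c<2(p-1)/p$. For all large $n$, every $\cH$-free graph $G$ of order $n$ with $\rho(G)\geq\spex(n,\cH)-c/n$ belongs to $\EX(n,\cH)$.
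\end{thm}

The proof in \cite{FGKLZ} starts from a theorem of Zhang \cite[Theorem 1.5]{Zhang}, which says that every spectral extremal graph differs from $K^\star$ in $O(1)$ edges. Zhang derives it from spectral stability in several stages, which establish connectivity, a minimum degree bound, a bound on the exceptional vertices, symmetry, and balance. The authors of \cite{FGKLZ} then estimate the Perron vector with relative error $O(1/n)$ and compare $G$ with $G^\star$.

We also start from spectral stability, but obtain the structure from one sum. The matching hypothesis gives a set $X$ of $o(n)$ vertices such that $G-X$ is $p$-partite. The spectral radius can be large only if $X$ carries enough Perron weight, while $\cH$-freeness limits the neighborhoods of the vertices of $X$. The gap between these two bounds is a sum of nonnegative terms, one for each vertex of $X$, and these terms are forced to be small. This gives the minimum degree, the bound $|X|=O(1)$, and the $k$ almost dominating vertices together. No connectivity argument, maximum cut, or separate minimum degree lemma is needed, and the Perron vector is needed only up to $o(1)$.

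Several ingredients have appeared before. The final weighted comparison is modeled on \cite{FGKLZ}. The work closest in method is that of Nokhodkar \cite{Nok1}, who proved spectral consistency without a matching hypothesis when $K_k\nabla T_p(n-k)$ is edge-extremal; his theorem does not cover general $H_1$ and $H_2$. His paper contains versions of Lemmas \ref{lem-perron} and \ref{lem-embed}, the test vector in \eqref{eq-lower}, the count in Claim \ref{cl-upper} for bounded sets, a comparison with a balanced $\cH$-free graph, and the qualitative form of Lemma \ref{lem-balance}. To find the dominating vertices he uses Zhang's minimum degree lemma, a linear bound on the edit distance, and a Schur complement. The new step here is to replace these by Lemma \ref{lem-cube} and the standard vertex-deletion estimate \cite{LWV,Nik08}, applied to all atypical vertices at once. The structure of graphs within $O(1/n)$ of the spectral maximum is also studied in \cite{Nok2}, under a weaker linear forest hypothesis.

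Section \ref{sec-pre} states the stability theorem and proves five elementary lemmas. Section \ref{sec-proof} proves Theorem \ref{thm-main}, and Section \ref{sec-end} contains two remarks and a question.

\section{Preliminaries}\label{sec-pre}

We use the spectral stability theorem of Nikiforov in its usual form (see, for example, \cite{DKL}).

\begin{lem}[\cite{Nik09}]\label{lem-stab}
Let $\chi(H)=p+1\geq3$. For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that each $H$-free graph of order $n\geq n_0$ with spectral radius at least $(1-1/p-\delta)n$ differs from a copy of $T_p(n)$ in at most $\varepsilon n^2$ edges.
\end{lem}

From now on we work with sequences of graphs whose order $n$ tends to infinity. All assertions are for large $n$, and all error terms are uniform over the vertices involved. We call $G$ \emph{near-Tur\'an}, with parts $P_1,\dots,P_p$, if it differs in $o(n^2)$ edges from a copy of $T_p(n)$ with these color classes. A \emph{Perron vector} of $G$ is a nonnegative eigenvector $\mathbf{x}$ for $\rho(G)$, scaled so that $\sum_v x_v^2=n$.

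Let $F$ be $p$-partite, and let $\mathbf{y}\geq0$ have sum $s_i$ on the $i$th class. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-partite}
\mathbf{y}^{\mathrm T}A(F)\mathbf{y}\leq\Big(\sum_i s_i\Big)^2-\sum_i s_i^2
\leq\frac1\kappa\Big(\sum_v y_v\Big)^2\leq\frac{|F|}{\kappa}\sum_v y_v^2 .
\end{equation}

\begin{lem}\label{lem-perron}
If $G$ is near-Tur\'an with Perron vector $\mathbf{x}$, then $\kappa\rho(G)=n+o(n)$, and $x_v=\kappa d(v)/n+o(1)$ for every vertex $v$.
\end{lem}

\begin{proof}
Put $s=\sum_v x_v$, so $s\leq n$. The matrix $A(G)-A(T_p(n))$ has Frobenius norm $o(n)$. Hence \eqref{eq-partite} gives
\[
n^2/\kappa-o(n^2)\leq 2e(G)\leq n\rho(G)=\mathbf{x}^{\mathrm T}A(G)\mathbf{x}\leq s^2/\kappa+o(n^2).
\]
Thus $\kappa\rho(G)=n+o(n)$ and $\sum_u(x_u-1)^2=2(n-s)=o(n)$. The eigenvalue equation and the Cauchy--Schwarz inequality now give $|\rho(G)x_v-d(v)|\leq\sum_u|x_u-1|=o(n)$.
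\end{proof}

\begin{lem}\label{lem-embed}
Let $G$ be near-Tur\'an, and fix $\eta>0$ and a positive integer $t$. If $Y\subseteq V(G)$ has at least $\eta n$ common neighbors in each of $r$ parts, then $G$ contains $G[Y]\nabla T_r(rt)$.
\end{lem}

\begin{proof}
Choose a random $t$-set of common neighbors in each of these parts, independently. The expected number of non-adjacent pairs between different chosen sets is at most $o(n^2)\cdot(t/(\eta n))^2=o(1)$, uniformly in $Y$. So some choice has no such pair.
\end{proof}

The next lemma contains all that we need about decomposition families.

\begin{lem}\label{lem-forb}
If $\cM(\cH)$ contains a matching, then there is an integer $t>k$ such that each of the following graphs contains a member of $\cH$:

{\rm (a)} $M_t\nabla T_{p-1}((p-1)t)$;

{\rm (b)} $E_{k+1}\nabla T_p(pt)=K_{k+1,t}\nabla T_{p-1}((p-1)t)$;

{\rm (c)} $F\nabla T_p(pt)$, for every graph $F$ of order $k$ with $e(F)>\ex(k,\cB(\cH))$.
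\end{lem}

\begin{proof}
Part (a) holds for large $t$ by the definition of $\cM(\cH)$. If $S$ is a covering of $M\in\cM(\cH)$, then $M\cup E_s\subseteq M[S]\nabla E_t$ for $t\geq|M|+s$. Hence $M[S]\nabla T_p(pt)$ contains a member of $\cH$ for large $t$. An independent covering of size $\gamma$ gives (b). Each of the finitely many graphs $F$ in (c) contains a member of $\cB(\cH)$. As $|F|<\gamma$, this member is not $K_\gamma$, so it has the form $M[S]$.
\end{proof}

Let $\mathbf{z}_0=(1,\dots,1)\in\mathbb{R}^p$, and for $i\in[p]$ obtain $\mathbf{z}_i$ from $\mathbf{z}_0$ by changing the $i$th coordinate to $0$. These points describe how the vertices of $K^\star$ are joined to its $p$ large classes. The following function singles them out.

\begin{lem}\label{lem-cube}
On $[0,1]^p$, the function
\[
h(a_1,\dots,a_p)=1+(\kappa^2-1)\,a_1\cdots a_p-\Big(\frac{a_1+\dots+a_p}{p-1}\Big)^2
\]
is nonnegative, and its zeros are exactly $\mathbf{z}_0,\dots,\mathbf{z}_p$.
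\end{lem}

\begin{proof}
Since $h$ is strictly concave in each variable, its minimum is attained only at corners of the cube. We have $h(\mathbf{z}_0)=0$, and at a corner with $j\leq p-1$ ones the value is $1-j^2/(p-1)^2$.
\end{proof}

Finally, we measure the cost of unequal classes.

\begin{lem}\label{lem-balance}
Let $K=E_k\nabla K_{n_1,\dots,n_p}$ have order $n$, with $n_i=n/p+o(n)$ for $i\in[p]$. If $K\not\cong K^\star$, then $n\big(\rho(K^\star)-\rho(K)\big)\geq2/\kappa-o(1)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-perron}, both $\lambda=\rho(K)$ and $\lambda^\star=\rho(K^\star)$ equal $n/\kappa+o(n)$. Put $n_0=k$ and $f(z)=z/(\lambda+z)$. A Perron vector $\mathbf{y}$ of $K$ takes the value $\sum_v y_v/(\lambda+n_i)$ on the class of size $n_i$. Summing over all vertices gives $\sum_{i=0}^p f(n_i)=1$. Likewise $\sum_{i=0}^p n_i^\star/(\lambda^\star+n_i^\star)=1$ for the class sizes $n_i^\star$ of $K^\star$.

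We pass from $K$ to $K^\star$ by repeatedly moving a vertex from a large class of size $r$ to one of size $s\leq r-2$. On the range of these sizes, $f''(z)=-2\lambda/(\lambda+z)^3=-(2/\kappa+o(1))n^{-2}$. So each move raises $\sum_i f(n_i)$ by $(r-s-1)(2/\kappa+o(1))n^{-2}$. At least one move is made, and therefore
\[
\frac{2/\kappa-o(1)}{n^2}\leq\sum_{i=0}^p f(n_i^\star)-1
=\sum_{i=0}^p\frac{(\lambda^\star-\lambda)\,n_i^\star}{(\lambda+n_i^\star)(\lambda^\star+n_i^\star)}
=(\lambda^\star-\lambda)\,\frac{1+o(1)}{n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Take any sequence of $\cH$-free graphs $G$ of order $n\to\infty$ with $\rho:=\rho(G)\geq\spex(n,\cH)-c/n$. Let $G^\star=H_1\nabla H_2$ be as in Definition \ref{def-good}. It suffices to show that $e(G)=e(G^\star)$ for large $n$.

The graph $G^\star$ differs from $K^\star$ in $O(1)$ edges; put $g^\star=e(G^\star)-e(K^\star)$. By Lemma \ref{lem-perron}, the Perron vector of $K^\star$ is $\kappa+o(1)$ on $E_k$ and $1+o(1)$ elsewhere. Using it as a test vector for $G^\star$, we get
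\begin{equation}\label{eq-star}
n\rho+c\geq n\rho(G^\star)\geq n\rho(K^\star)+2\big(g^\star+(\kappa^2-1)e(H_1)\big)-o(1).
\end{equation}
In particular, $\rho\geq\rho(K^\star)-o(1)$. Testing $K^\star$ with the vector equal to $\kappa$ on $E_k$ and $1$ elsewhere now gives
\begin{equation}\label{eq-lower}
\kappa\rho\geq\frac{(n-k)^2+2k\kappa^2(n-k)-O(1)}{n-k+k\kappa^2}-o(1)=n+k(\kappa^2-1)-o(1).
\end{equation}
By Lemma \ref{lem-stab}, $G$ is near-Tur\'an, say with parts $P_1,\dots,P_p$. Let $\mathbf{x}$ be a Perron vector of $G$. For each vertex $v$ define
\[
a_i(v)=\frac{|N(v)\cap P_i|}{|P_i|},\qquad \mathbf{a}(v)=(a_1(v),\dots,a_p(v)),\qquad \mu(v)=\prod_{i\in[p]}a_i(v).
\]
Lemma \ref{lem-perron} gives
\begin{equation}\label{eq-entry}
x_v=\frac{a_1(v)+\dots+a_p(v)}{p-1}+o(1),\qquad
h(\mathbf{a}(v))=(\kappa^2-1)\mu(v)-(x_v^2-1)+o(1).
\end{equation}

Fix $t$ as in Lemma \ref{lem-forb}. For $0\leq i\leq p$, let
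\[
V_i=\Big\{v:\ \|\mathbf{a}(v)-\mathbf{z}_i\|_\infty\leq\frac1{4t}\Big\}.
\]
These sets are disjoint. Write $W=V_0$, and let $R$ be the set of vertices lying in none of them. For $i\in[p]$, each vertex of $P_i\setminus V_i$ lies in $\Omega(n)$ of the $o(n^2)$ pairs on which $G$ and $T_p(n)$ differ, so $|P_i\setminus V_i|=o(n)$. Hence $|V_i|=n/p+o(n)$ for $i\in[p]$, and $|R|=o(n)$.

\begin{claim}\label{cl-free}
For $i\in[p]$, the graph $G[W\cup V_i]$ contains neither $M_t$ nor $K_{k+1,t}$. Moreover $|W|\leq k$, and if $|W|=k$ then $e(W)\leq e(H_1)$.
\end{claim}

\begin{proof}
Let $Y\subseteq W\cup V_i$ with $|Y|\leq2t$. For each $j\neq i$, at least half the vertices of $P_j$ are common neighbors of $Y$. If $Y\subseteq W$, this also holds for $j=i$. Apply Lemma \ref{lem-embed}. The first assertion then follows from Lemma \ref{lem-forb}(a),(b), and the second from Lemma \ref{lem-forb}(b),(c).
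\end{proof}

Choose a vertex $v_0$ maximizing $h(\mathbf{a}(v))$, and a maximal matching in $G[V_i]$ for each $i\in[p]$. Let $X$ consist of $W\cup R\cup\{v_0\}$ and the vertices of these matchings. Each $V_i\setminus X$ is independent, so $G-X$ is $p$-partite. By Claim \ref{cl-free},
\begin{equation}\label{eq-X}
1\leq|X|\leq|R|+O(1)=o(n).
\end{equation}
The next two claims bound the sums over $X$ of the two main terms in the formula for $h$ in \eqref{eq-entry}.

\begin{claim}\label{cl-lower}
$\sum_{v\in X}(x_v^2-1)\geq k(\kappa^2-1)-o(|X|)$.
\end{claim}

\begin{proof}
Put $\sigma=\sum_{v\in X}x_v^2$, which is $O(|X|)$ by \eqref{eq-entry}. The edges meeting $X$ contribute at most $2\sum_{v\in X}x_v\sum_{u\in N(v)}x_u=2\rho\sigma$ to $\mathbf{x}^{\mathrm T}A(G)\mathbf{x}=n\rho$. Applying \eqref{eq-partite} to $G-X$, we obtain
\[
\kappa\rho n\leq(n-|X|)(n-\sigma)+2\kappa\rho\sigma .
\]
Divide by $n$. Since $\kappa\rho/n=1+o(1)$ and $|X|=o(n)$, this gives $\kappa\rho\leq n+\sigma-|X|+o(|X|)$. Now use \eqref{eq-lower}.
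\end{proof}

\begin{claim}\label{cl-upper}
$\sum_{v\in X}\mu(v)\leq k+o(|X|)$.
\end{claim}

\begin{proof}
Pick $u_i\in P_i$ uniformly and independently for $i\in[p]$, and let $Z$ count the vertices of $X$ adjacent to all of $u_1,\dots,u_p$. Then $\mathbb{E}Z=\sum_{v\in X}\mu(v)$. By Lemmas \ref{lem-embed} and \ref{lem-forb}(b), any $k+1$ vertices have only $o(n)$ common neighbors in some part. So the probability that all of them are counted is $o(1)$, uniformly. Put $Z'=\max\{Z-k,0\}$. Jensen's inequality and a count of ordered $(k+1)$-tuples give
\[
(\mathbb{E}Z')^{k+1}\leq\mathbb{E}\big[(Z')^{k+1}\big]\leq\mathbb{E}\big[Z(Z-1)\cdots(Z-k)\big]=o(|X|^{k+1}).
\]
Hence $\mathbb{E}Z\leq k+\mathbb{E}Z'\leq k+o(|X|)$.
\end{proof}

\begin{claim}\label{cl-structure}
We have $R=\varnothing$, $|X|=O(1)$, and $|W|=k$. Furthermore, $x_v=\kappa+o(1)$ for $v\in W$, and $x_v=1+o(1)$ for $v\notin W$.
\end{claim}

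\begin{proof}
By Lemma \ref{lem-cube}, \eqref{eq-entry}, and Claims \ref{cl-lower} and \ref{cl-upper},
\begin{equation}\label{eq-key}
0\leq\sum_{v\in X}h(\mathbf{a}(v))\leq(\kappa^2-1)\Big(\sum_{v\in X}\mu(v)-k\Big)+o(|X|)\leq o(|X|).
\end{equation}
By Lemma \ref{lem-cube} and compactness, $h(\mathbf{a}(v))$ is at least a positive constant for $v\in R$. So \eqref{eq-X} and \eqref{eq-key} give $|R|=o(|R|+1)$. Hence $R=\varnothing$ and $|X|=O(1)$.

Now \eqref{eq-key} and the choice of $v_0\in X$ show that $h(\mathbf{a}(v))=o(1)$ for every vertex $v$. By compactness again, $\mathbf{a}(v)=\mathbf{z}_i+o(1)$ for $v\in V_i$ and $0\leq i\leq p$. The values of $x_v$ follow from \eqref{eq-entry}. Also $\sum_{v\in X}\mu(v)=|W|+o(1)$, so \eqref{eq-key} gives $|W|\geq k$. Equality holds by Claim \ref{cl-free}.
\end{proof}

Let $K$ be the complete multipartite graph with classes $W,V_1,\dots,V_p$. We record how $G$ differs from $K$ outside $G[W]$:
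\begin{itemize}\setlength{\itemsep}{0pt}
\item $\ell=\sum_{i\in[p]}e(V_i)$;
\item $m_1$ is the number of edges of $K$ that meet $W$ and are missing from $G$;
\item $m_2$ is the number of other edges of $K$ missing from $G$.
\end{itemize}
Put $g=e(G)-e(K)=e(W)+\ell-m_1-m_2$. Since $\mathbf{x}^{\mathrm T}A(K)\mathbf{x}\leq n\rho(K)$, Claim \ref{cl-structure} gives
\begin{equation}\label{eq-G}
n\rho\leq n\rho(K)+2\big(\kappa^2e(W)+\ell-\kappa m_1-m_2\big)+o(1+\ell+m_1+m_2).
\end{equation}
The expression in the large parentheses equals $g+(\kappa^2-1)e(W)-(\kappa-1)m_1$, and $e(W)\leq e(H_1)$ by Claim \ref{cl-free}. Comparing \eqref{eq-G} with \eqref{eq-star} therefore yields
\begin{equation}\label{eq-final}
\frac n2\big(\rho(K^\star)-\rho(K)\big)+(g^\star-g)+(\kappa-1)m_1\leq\frac c2+o(1+\ell+m_1+m_2).
\end{equation}
The first term is nonnegative by Lemma \ref{lem-balance}.

\begin{claim}\label{cl-bounded}
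$\ell+m_1+m_2=O(1)$.
\end{claim}

\begin{proof}
Let $i\in[p]$ and $u\in V_i\setminus X$. All neighbors of $u$ in $W\cup V_i$ lie in $X$. Since $G[W\cup V_i]$ contains no $K_{k+1,t}$, at most $t\binom{|X|}{k+1}=O(1)$ choices of $u$ have more than $k$ such neighbors, and each of them has at most $|X|$. For every other $u$,
\[
|N(u)\cap V_i|\leq k-|N(u)\cap W|=|W\setminus N(u)|.
\]
Summing over $u$ and $i$, and adding the $O(1)$ edges inside $X$, we get $\ell\leq m_1+O(1)$. Hence $g^\star-g\geq m_2-O(1)$, and \eqref{eq-final} gives
\[
m_2+(\kappa-1)m_1\leq O(1)+o(m_1+m_2).
\]
As $\kappa>1$, both $m_1$ and $m_2$ are bounded, and then so is $\ell$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
By Claim \ref{cl-bounded}, all pairs on which $G$ and $K$ differ lie inside a bounded set $D\supseteq W$. Reassign vertices outside $D$ among $V_1,\dots,V_p$ so that the sizes differ by at most one. The new classes and $W$ define a copy of $K^\star$. Let $G'$ agree with $G$ on pairs inside $D$, and with this copy on all other pairs. Then $e(G')=e(K^\star)+g$.

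The graph $G'$ is $\cH$-free. Indeed, a copy of $H\in\cH$ in $G'$ would give one in $G$: keep its vertices in $D$, and send its other vertices in the $i$th class injectively into the large set $V_i\setminus D$. Since $G^\star$ is edge-extremal, it follows that $g\leq g^\star$.

Thus all three terms on the left of \eqref{eq-final} are nonnegative. Their sum is at most $c/2+o(1)$, and $c/2<1/\kappa<1$. So the integer $g^\star-g$ is zero, and Lemma \ref{lem-balance} forces $K\cong K^\star$. We conclude that
\[
e(G)=e(K)+g=e(K^\star)+g^\star=\ex(n,\cH).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec-end}

The constant $2(p-1)/p$ in Theorem \ref{thm-main} cannot be increased. The family $\{K_{p+1}\}$ satisfies the hypothesis by Tur\'an's theorem. For $p\mid n$, let $K$ arise from $T_p(n)$ by moving one vertex to another class. Then $K$ is not edge-extremal. The proof of Lemma \ref{lem-balance} makes exactly one move, with $r-s=2$, so $n\big(\rho(T_p(n))-\rho(K)\big)$ tends to $2(p-1)/p$.

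The argument also reproves the structure theorem of Zhang that it avoids. Assume only condition (i) of Definition \ref{def-good}, and let $G\in\SPEX(n,\cH)$. The graph $K^\star$ is $\cH$-free by the definition of $\gamma$, so $\rho\geq\rho(K^\star)$. Use this in place of \eqref{eq-star}, use $e(W)=O(1)$ in place of $e(W)\leq e(H_1)$, and set $g^\star=0$. Then \eqref{eq-final} holds with $O(1)$ in place of $c/2$, which is enough for Claim \ref{cl-bounded}. Testing $G'$ with the Perron vector of $K^\star$ and using \eqref{eq-G} gives
\[
0\geq n\big(\rho(G')-\rho\big)\geq n\big(\rho(K^\star)-\rho(K)\big)-o(1).
\]
Hence $K\cong K^\star$ by Lemma \ref{lem-balance}, and $G$ differs from $K^\star$ in $O(1)$ edges.

Inequality \eqref{eq-G} explains the role of condition (ii). The spectral radius gives weights $\kappa^2$, $\kappa$, and $1$ to pairs with two, one, and no ends in $W$, whereas the size gives all pairs the same weight. Condition (ii) supplies a graph that is best for both weightings. The argument above does not decide whether this condition is needed when only one graph is forbidden.

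\begin{prob}
Is there a graph $H$ with $\chi(H)\geq3$ such that $\cM(\{H\})$ contains a matching but $H$ is not spectral-consistent?
\end{prob}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Byrne}
J. Byrne, A sharp spectral extremal result for general non-bipartite graphs, arXiv:2411.18637.

\bibitem{CDT}
S. Cioab\u{a}, D.N. Desai, M. Tait, The spectral radius of graphs with no odd wheels,
\emph{European J. Combin.} \textbf{99} (2022), Paper No. 103420.

\bibitem{DKL}
D.N. Desai, L.Y. Kang, Y.T. Li, Z.Y. Ni, M. Tait, J. Wang, Spectral extremal graphs for intersecting cliques,
\emph{Linear Algebra Appl.} \textbf{644} (2022) 234--258.

\bibitem{FGKLZ}
L.F. Fang, S. Goryainov, D. Krotov, H.Q. Lin, M.Q. Zhai, The spectral Tur\'an problem: Characterizing spectral-consistent graphs, arXiv:2508.12070.

\bibitem{FTZ}
L.F. Fang, M. Tait, M.Q. Zhai, Decomposition family and spectral extremal problems on non-bipartite graphs,
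\emph{Discrete Math.} \textbf{348} (2025), Paper No. 114527.

\bibitem{LWV}
C. Li, H. Wang, P. Van Mieghem, Bounds for the spectral radius of a graph when nodes are removed,
\emph{Linear Algebra Appl.} \textbf{437} (2012) 319--323.

\bibitem{LN}
L.L. Liu, B. Ning, Spectral Tur\'an-type problems on sparse spanning graphs,
\emph{Discrete Math.} \textbf{349} (2026), Paper No. 115016.

\bibitem{Nik08}
V. Nikiforov, A spectral condition for odd cycles in graphs,
\emph{Linear Algebra Appl.} \textbf{428} (2008) 1492--1498.

\bibitem{Nik09}
V. Nikiforov, Stability for large forbidden subgraphs,
\emph{J. Graph Theory} \textbf{62} (2009) 362--368; see also arXiv:0711.3485.

\bibitem{Nok1}
A.H. Nokhodkar, Clique--Tur\'an joins: Spectral extremality and the icosahedron problem, arXiv:2612.27529.

\bibitem{Nok2}
A.H. Nokhodkar, Symmetric spectral extremal graphs for families whose decomposition family contains a linear forest, arXiv:2612.35914.

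\bibitem{Sim}
M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions,
\emph{Discrete Math.} \textbf{7} (1974) 349--376.

\bibitem{WKX}
J. Wang, L.Y. Kang, Y.S. Xue, On a conjecture of spectral extremal problems,
\emph{J. Combin. Theory Ser. B} \textbf{159} (2023) 20--41.

\bibitem{Zhang}
W.Q. Zhang, Spectral skeletons and applications,
\emph{Discrete Math.} \textbf{349} (2026), Paper No. 115110; arXiv:2501.14218.

\end{thebibliography}
\end{document}
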